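\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{A Short Proof of Ostrover's Comparison Theorem\\ for Hofer's Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,\omega)$ be a closed symplectic manifold with $\pi_2(M)=0$. Ostrover
found a path of Hamiltonian diffeomorphisms of $M$ which goes to infinity in
Hofer's metric, while the graphs stay at constant Lagrangian Hofer distance
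from the diagonal. We give a short proof of this theorem. The longest part of
the original argument assembles, from local pieces, an isotopy of $M\times M$
which moves the graphs and preserves the diagonal. We replace it by the flow of
one explicit function, of the form $F(x)\chi(y)$.
\end{abstract}

\section{Introduction and Main Results}

A Hamiltonian diffeomorphism of a closed symplectic manifold $(M,\omega)$ has
two natural sizes. One is its Hofer distance from the identity. The other is
the Hofer distance from its graph to the diagonal, measured among Lagrangian
submanifolds of $M\times M$. Ostrover [O] showed that when $\pi_2(M)=0$ the
first can tend to infinity while the second does not change. The purpose of
this note is to simplify the proof.

We begin with the definitions. Throughout, $M$ is connected and of dimension
$2n>0$. The Hamiltonian vector field of a function $H$ is given by
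$i_{X_H}\omega=-dH$. A path $\{h_s\}$, $s\in[0,1]$, in $\Ham(M,\omega)$
generated by $H(s,x)=H_s(x)$ has length
\begin{equation}\label{length}
\int_0^1\bigl(\max H_s-\min H_s\bigr)\,ds ,
\end{equation}
and Hofer's distance $d(\phi,\psi)$ is the infimum of the lengths of smooth
paths from $\phi$ to $\psi$ (see [H]).

Equip $M\times M$ with the form $\sigma=-\omega\oplus\omega$, and let
$\triangle$ be the diagonal. An \emph{exact path} is a family of Lagrangian
submanifolds $L_s=\Psi(\triangle\times\{s\})$, where
$\Psi:\triangle\times[0,1]\to M\times M$ is a smooth family of embeddings with
$\Psi^*\sigma=dH_s\wedge ds$ for some smooth function $H$ on
$\triangle\times[0,1]$. Its length is again given by \eqref{length}. Let $\cL$
be the set of Lagrangian submanifolds joined to $\triangle$ by exact paths. For
$L,L'\in\cL$, let $\rho(L,L')$ be the infimum of the lengths of exact paths
from $L$ to $L'$ (see [C]). The graphs of a Hamiltonian path form an exact path
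of the same length, so $\gr(\phi)=\{(x,\phi(x))\}$ lies in $\cL$ for every
$\phi\in\Ham(M,\omega)$.

\begin{theorem}[Ostrover]\label{main}
Suppose that $(M,\omega)$ is closed and $\pi_2(M)=0$. One can find
$\varphi_t\in\Ham(M,\omega)$, $t\in[0,\infty)$, and a constant $c$ for which
\begin{enumerate}
\item $d(\Id,\varphi_t)\to\infty$ as $t\to\infty$;
\item $\rho(\gr(\Id),\gr(\varphi_t))=c$ for all $t$.
\end{enumerate}
\end{theorem}

We use the family introduced in [O], in the following form.

\begin{example}\label{family}
Take any $h\in\Ham(M,\omega)$ other than the identity. A small open
neighborhood $B$ of a point moved by $h$ satisfies
$h(\overline B)\cap\overline B=\emptyset$. Choose smooth functions
$F,\chi:M\to\R$ such that
\[
\operatorname{supp}F\subset B,\qquad \int_M F\,\omega^n=\int_M\omega^n,
\qquad \chi|_B=0,\qquad \chi|_{h(B)}=1 .
\]
Let $\{f_t\}$ be the Hamiltonian flow of $F$, and put $\varphi_t=hf_t$.
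\end{example}

The family does not depend on $\chi$. This function enters only through the
Hamiltonian
\begin{equation}\label{K}
K(x,y)=F(x)\,\chi(y)
\end{equation}
on $M\times M$. Our observation is that the flow of $K$ fixes the diagonal and
carries $\gr(h)$ to $\gr(\varphi_t)$. Let us compare this with earlier work.

\begin{enumerate}
\item The idea of deducing the second statement from an isotopy which preserves
the diagonal is Ostrover's. In [O, Section 5] he obtains the isotopy as
follows. Having made the fixed points of $h$ non-degenerate, he proves a lemma
on symplectic areas, covers the path of graphs by Weinstein neighborhoods,
straightens the diagonal in each of them, normalizes generating functions at
the intersection points, and patches the resulting flows. Formula \eqref{K}
makes all of these steps unnecessary, and it is the new point of this note.
Cutting off a Hamiltonian away from a moving Lagrangian submanifold is itself a
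standard device (see e.g.\ [U2, Section 1]). Later discussions of the second
statement, such as [U1] and [Ch], refer to [O], and we know of no other proof
of it.

\item For the first statement we follow Ostrover's action computation, which is
already short and is given in full below. That a displaced support creates no
new fixed points is an older observation (see [HZ]). As in [O], the computation
is combined with a general theorem of Schwarz [S] on the action spectrum. This
theorem is the only deep result we quote, and it plays no role in the second
statement. McDuff [M] later extended the first statement to a larger class of
manifolds.
\end{enumerate}

\section{Proof of the Main Theorem}

We keep the notation of Example \ref{family}, and start with the second
statement.

\begin{lemma}\label{isometry}
If a symplectomorphism $\Phi$ of $M\times M$ preserves $\triangle$, then
$\rho(\triangle,\Phi(L))=\rho(\triangle,L)$ for every $L\in\cL$.
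\end{lemma}

\begin{proof}
Since $(\Phi\circ\Psi)^*\sigma=\Psi^*\sigma$, composition with $\Phi$ is a
length-preserving bijection from the exact paths joining $\triangle$ to $L$
onto those joining $\triangle$ to $\Phi(L)$.
\end{proof}

The next proposition is verified in Section 4.

\begin{proposition}\label{flow}
Let $\{\Phi_t\}$ be the Hamiltonian flow of $K$ on $(M\times M,\sigma)$. For
every $t$, the map $\Phi_t$ fixes each point of $\triangle$, and
$\Phi_t(\gr(h))=\gr(\varphi_t)$.
\end{proposition}

Together, these give the second statement of Theorem \ref{main} with
$c=\rho(\triangle,\gr(h))$.

\medskip

For the first statement we need the action spectrum. Call a Hamiltonian
$H:[0,1]\times M\to\R$ \emph{normalized} if $\int_M H_s\,\omega^n=0$ for all
$s$. Let $\{h_s\}$ be its flow. If $z$ is a fixed point of $h_1$ and the loop
$s\mapsto h_s(z)$ bounds a disc $D$ in $M$, set
\[
\cA(H,z)=\int_D\omega-\int_0^1H_s(h_s(z))\,ds .
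\]
The disc does not matter because $\pi_2(M)=0$. The set of all these numbers is
the \emph{action spectrum} $\Sigma(H)$. It is compact, since the contractible
closed orbits form a compact set on which the action is continuous.

\begin{theorem}[{Schwarz [S]}]\label{schwarz}
Let $(M,\omega)$ be closed with $\pi_2(M)=0$, and let $H,H'$ be normalized
Hamiltonians.
\begin{enumerate}
\item[(a)] If $H$ and $H'$ have the same time-one map, then
$\Sigma(H)=\Sigma(H')$.
\item[(b)] Some $a\in\Sigma(H)$ satisfies
$-\int_0^1\max H_s\,ds\le a\le-\int_0^1\min H_s\,ds$.
\end{enumerate}
\end{theorem}

It makes no difference here whether Hamiltonians are required to be periodic in
time: a reparametrization makes them vanish near $s=0,1$ and changes none of the
quantities involved. A proof of (b) without Floer homology is given in [AHS].

By (a), we may write $\Sigma_\phi$ for the spectrum of any normalized
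Hamiltonian with time-one map $\phi$. Every path from $\Id$ to $\phi$ is
generated by a normalized $H$. For such $H$ we have $\max H_s\ge0$, so (b)
shows that the length of the path is at least $\min\Sigma_\phi$. Hence
\begin{equation}\label{lower}
d(\Id,\phi)\ge\min\Sigma_\phi .
\end{equation}

The spectrum of $\varphi_t$ is computed in Section 3, with the following
result.

\begin{proposition}\label{shift}
$\Sigma_{\varphi_t}=\Sigma_h+t$ for every $t\geq 0$.
\end{proposition}

From \eqref{lower} we obtain
\[
d(\Id,\varphi_t)\ge t+\min\Sigma_h .
\]
The right-hand side tends to infinity with $t$, and Theorem \ref{main} follows.
\hfill$\square$

\section{Proof of Proposition \ref{shift}}

Fix $t$. Let $H$ be a normalized Hamiltonian whose flow $\{h_s\}$ ends at
$h_1=h$. The path $g_s=h_sf_{st}$, $s\in[0,1]$, joins $\Id$ to $\varphi_t$. It
is generated by
\[
G_s=H_s+t\,(F-1)\circ h_s^{-1},
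\]
which is normalized because $F$ has mean value $1$.

The flow of $F$ preserves $B$ and is the identity outside $B$. Thus $h$ and
$\varphi_t$ both map $B$ into $h(B)$, and neither has a fixed point in $B$. For
$z\notin B$ we have
\[
g_s(z)=h_s(z)\qquad\text{and}\qquad G_s(g_s(z))=H_s(h_s(z))-t .
\]
The two flows therefore have the same closed orbits, and
$\cA(G,z)=\cA(H,z)+t$ on each contractible one.
\hfill$\square$

\section{An Explicit Hamiltonian Isotopy}

It remains to prove Proposition \ref{flow}. With respect to
$\sigma=-\omega\oplus\omega$, the Hamiltonian vector field of \eqref{K} is
\[
X_K(x,y)=\bigl(-\chi(y)\,X_F(x),\ F(x)\,X_\chi(y)\bigr).
\]

\begin{proof}[Proof of Proposition \ref{flow}]
If $x\in B$, then $\chi$ vanishes near $x$. If $x\notin B$, then $F$ vanishes
near $x$. In both cases $X_K(x,x)=0$, so $\Phi_t$ fixes the diagonal
pointwise.

Next we claim that
\begin{equation}\label{orbit}
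\Phi_t\bigl(x,h(x)\bigr)=\bigl(f_{-t}(x),h(x)\bigr)\qquad\text{for all }x\in M .
\end{equation}
If $x\in B$, then $\chi\equiv1$ near $h(x)$. Hence $X_K=(-X_F,0)$ along
$M\times\{h(x)\}$, which gives \eqref{orbit}. If $x\notin B$, then $F$ vanishes
near $x$, and both sides of \eqref{orbit} equal $(x,h(x))$.

With $x'=f_{-t}(x)$, the right-hand side of \eqref{orbit} is $(x',hf_t(x'))$.
As $x$ runs through $M$, these points fill out $\gr(\varphi_t)$.
\end{proof}

\begin{remark}
This section uses neither the hypothesis on $\pi_2(M)$ nor the mean value of
$F$. It also applies to the flow $\{f_t\}$ of a time-dependent Hamiltonian
$F_t$ supported in $B$. One takes $K_t(x,y)=F_t(f_t(x))\,\chi(y)$, and the same
two cases give $\Phi_t(x,h(x))=(f_t^{-1}(x),h(x))$.
\end{remark}

\bigskip
\centerline{\bf References}

\begin{description}

\item{[AHS]} Abbondandolo, A., Haug, C. and Schlenk, F. {\it A simple
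construction of an action selector on aspherical symplectic manifolds},
Enseign. Math. 65 (2019), 221--267.

\item{[Ch]} Chass\'e, J.-P. {\it Lagrangian metric geometry with Riemannian
bounds}, arXiv:2405.19144.

\item{[C]} Chekanov, Yu. {\it Invariant Finsler metrics on the space of
Lagrangian embeddings}, Math. Z. 234 (2000), 605--619.

\item{[H]} Hofer, H. {\it On the topological properties of symplectic maps},
Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 25--38.

\item{[HZ]} Hofer, H. and Zehnder, E. {\it Symplectic Invariants and
Hamiltonian Dynamics}, Birkh\"auser, 1994.

\item{[M]} McDuff, D. {\it Monodromy in Hamiltonian Floer theory}, Comment.
Math. Helv. 85 (2010), 95--133.

\item{[O]} Ostrover, Y. {\it A comparison of Hofer's metrics on Hamiltonian
diffeomorphisms and Lagrangian submanifolds}, Commun. Contemp. Math. 5 (2003),
803--811; arXiv:math/0207070.

\item{[S]} Schwarz, M. {\it On the action spectrum for closed symplectically
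aspherical manifolds}, Pacific J. Math. 193 (2000), 419--461.

\item{[U1]} Usher, M. {\it Hofer's metrics and boundary depth}, Ann. Sci.
\'Ec. Norm. Sup\'er. 46 (2013), 57--128; arXiv:1107.4599.

\item{[U2]} Usher, M. {\it Observations on the Hofer distance between closed
subsets}, Math. Res. Lett. 22 (2015), 1805--1820; arXiv:1409.2577.

\end{description}

\end{document}
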